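# A Short Proof of the Refined Garuti Lifting Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garuti proved that every Galois cover of smooth curves in characteristic $p$ lifts to characteristic $0$, provided the upper curve may acquire cusps. Saïdi refined this by showing that the lifting of a Galois sub-cover can be prescribed. We give a short proof of the refined theorem, globally and locally, and of Saïdi's structure theorem for the Galois group of a $p$-adic open disc. All of these follow from one embedding problem, which is solved by Tsen's theorem and weak approximation.

**Contents.** §0. Introduction. §1. Background. §2. Embedding Problems over a $p$-adic Open Disc. §3. Garuti Liftings in Towers.

## §0. Introduction

This paper concerns the lifting of Galois covers of curves from characteristic $p>0$ to characteristic $0$.

Throughout, $R$ is a complete discrete valuation ring with uniformiser $\pi$, fraction field $K$ of characteristic $0$, and algebraically closed residue field $k$ of characteristic $p$. A *finite extension* $R'/R$ is the valuation ring of a finite extension of $K$ inside a fixed algebraic closure $\overline K$, and $\pi'$ denotes its uniformiser. A subscript $k$ denotes a special fibre. A *Galois cover with group $G$* is a finite morphism of integral normal schemes whose function field extension is Galois with group $G$.

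Let $X$ be either a proper, smooth, geometrically connected $R$-curve (the *global case*) or $\operatorname{Spec}R[[T]]$ (the *local case*). Let
$$f_k:Y_k\to X_k$$
be a Galois cover with group $G$. It lifts to a smooth cover if it is tame [Gr], or, after extending $R$, if $G$ is cyclic ([Ob-We], [Po]). In general it does not, and one asks for less.

**Definition.** A *Garuti lifting* of $f_k$ over $R'$ is a Galois cover $Y'\to X\times_RR'$ with group $G$, together with a $G$-equivariant $X_k$-morphism $\nu:Y_k\to Y'_k$, such that:

- $Y'_k$ is reduced and $\nu$ is its normalisation;
- $\nu$ is bijective, i.e. $Y'_k$ is unibranch;
- $\nu$ is an isomorphism away from the ramification points of $f_k$.

**Theorem A (Garuti [Ga]).** *The cover $f_k$ has a Garuti lifting over some finite extension of $R$.*

This is the case $H=1$ of the following refinement ([Sa], Theorems 2.5.3 and 2.5.5).

**Theorem B (Saïdi).** *Let $\alpha:G\to H$ be a quotient of $G$, and let $Y_k\xrightarrow{g_k}Z_k\xrightarrow{h_k}X_k$ be the corresponding factorisation of $f_k$. Let $Z'$ be a Garuti lifting of $h_k$ over $R'$. Then $f_k$ has a Garuti lifting $Y''$, over a finite extension $R''/R'$, which dominates $Z'$. That is, there is an $\alpha$-equivariant morphism*
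$$Y''\to Z'\times_{R'}R''$$
*over $X\times_RR''$ which induces $g_k$ on the normalisations of the special fibres.*

The proof in [Sa] passes through a structure theorem for Galois groups. Write
$$\mathcal O_{R'}=R'[[T]]_{(\pi')},\qquad \mathcal O=\bigcup_{R'/R}\mathcal O_{R'}.$$
Then $\mathcal O$ is a valuation ring of rank one with residue field $k((t))$. Its closed point gives a homomorphism
$$\iota:\ \overline\Delta'=\pi_1(\operatorname{Spec}k((t)))\longrightarrow\overline\Delta=\pi_1(\operatorname{Spec}\mathcal O).$$
The group $\overline\Delta$ classifies the geometric covers of the open disc that are étale at the generic point of the special fibre. The group $\overline\Delta'$ classifies the geometric étale covers of the boundary $R[[T]]\{T^{-1}\}$, which is the completion of $\mathcal O_R$. Let $\Delta$ and $\Delta'$ be their maximal pro-$p$ quotients.

**Theorem C (Saïdi; [Sa], Theorems 2.3.1 and 2.4.1).** *The pro-$p$ group $\Delta$ is free, and $\iota$ makes $\Delta'$ a direct factor of $\Delta$. More precisely, it extends to an isomorphism $\Delta'*\Lambda\simeq\Delta$, where $\Lambda$ is a free pro-$p$ group and $*$ is the free pro-$p$ product.*

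The argument of [Sa] has several stages. It starts from Garuti's theorem on the fundamental group of a rigid annulus of thickness zero. This is transported to the open disc by means of Harbater–Katz–Gabber covers and patching, which gives Theorem C. The free product decomposition then yields the local case of Theorem B for $p$-groups. General inertia groups are reached through Garuti's results on complements stable under a cyclic group of order prime to $p$. The later papers [Sa1] and [Sa2] extend the same circle of ideas to affinoids and formal fibres. See [Ob], §4.3, for a survey.

We use none of these stages. We prove the following statement directly, and Theorems B and C are both consequences of it.

**Theorem D.** *Let $\alpha:G\to H$ be a surjection of finite groups with solvable kernel. Let $\varphi:\overline\Delta\to H$ and $\psi:\overline\Delta'\to G$ satisfy $\alpha\psi=\varphi\iota$. Then there exists $\Phi:\overline\Delta\to G$ with $\alpha\Phi=\varphi$ and $\Phi\iota=\psi$.*

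The idea is to ignore the special fibre at first. Weierstrass division moves the problem to a field of transcendence degree one over $\overline K$. There Tsen's theorem solves each abelian step of the embedding problem, with no control at $\pi$. The solution is then corrected at $\pi$ by a cocycle, which exists by weak approximation. The prime $p$ plays no special role, so wild and tame steps are treated together.

The individual devices are classical.

- Twisting a solution of an embedding problem by a cocycle to meet local conditions goes back to Neukirch (see [Ne]). It is used in characteristic $p$ by Harbater [Ha] and Tan [Ta].
- Passing to induced modules is a standard step in weak approximation (cf. [CT-Sa]).
- The approximation of Kummer classes is the field analogue of the Runge approximation in the method of [Ga] and [Sa1].
- The algebraisation of covers of a formal fibre is obtained by patching in [Sa2], Theorem 2. We obtain the case we need by Newton's method.

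What we contribute is the observation that these devices suffice. The sections of [Sa] on fake liftings are not revisited here.

In §1 we state the standard results that we use. In §2 we prove Theorems D and C. In §3 we prove Theorem B.

## §1. Background

Homomorphisms and cocycles of profinite groups are continuous. Torsors under finite groups are finite étale, and need not be connected.

### 1.1. Galois Cohomology and Valuations

**1.1.1. Tsen's theorem** ([Se], II, §3). Let $E$ be a field of transcendence degree one over an algebraically closed field, with absolute Galois group $\Gamma$. Then $H^2(\Gamma,V)=0$ for every finite $\Gamma$-module $V$. The hypothesis on $E$ passes to all its algebraic extensions, so the same vanishing holds for every closed subgroup of $\Gamma$.

**1.1.2. Valuations** ([Ne1], Chapter II). Let $v$ be a rank one valuation of a field $E$, with valuation ring $\mathcal O_E$ and residue field $\kappa$. Choose an extension of $v$ to a separable closure $\overline E$. Let $I\subset D\subset\Gamma=\operatorname{Gal}(\overline E/E)$ be its inertia and decomposition groups. The fixed field $E^h$ of $D$ is the henselisation of $E$.

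(i) For $E'/E$ finite separable, $E'\otimes_EE^h=\prod_{w\mid v}E'_w$, where $E'_w$ is the henselisation of $E'$ at $w$. The field $E'$ is dense in this product (weak approximation).

(ii) We have $\pi_1(\operatorname{Spec}\kappa)=D/I$. The group $\pi_1(\operatorname{Spec}\mathcal O_E)$ is the quotient of $\Gamma$ by the closed normal subgroup generated by $I$. The natural map between them is induced by $D\subset\Gamma$.

(iii) If $E$ is henselian, then $E$ and its completion have the same absolute Galois group (Krasner's lemma).

**1.1.3. Pro-$p$ groups** ([Se], I, §§3.4 and 4.2, and II, §2.2). A pro-$p$ group is free if and only if its homomorphisms to finite $p$-groups lift along all surjections of finite $p$-groups. They then lift along all surjections of pro-$p$ groups. A homomorphism of pro-$p$ groups is surjective if it is surjective on Frattini quotients. The maximal pro-$p$ quotient of the absolute Galois group of a field of characteristic $p$ is free.

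### 1.2. Formal Patching

Let $X$ be global, and let $S$ be a finite set of closed points of $X_k$. Let $\mathcal U$ be the $\pi$-adic completion of $X\setminus S$. For $x\in S$, write
$$X_x=\operatorname{Spec}\widehat{\mathcal O}_{X,x}\simeq\operatorname{Spec}R[[T]],\qquad \partial X_x=\operatorname{Spf}R[[T]]\{T^{-1}\}.$$
The boundary $\partial X_x$ maps to both $X_x$ and $\mathcal U$.

**Proposition 1.2.1.** *(i) For $\mathcal U$ and for $\partial X_x$, reduction modulo $\pi$ is an equivalence on finite étale covers.*

*(ii) Pull-back is an equivalence from finite flat $X$-schemes to the category of the following data: a finite flat scheme over $\mathcal U$, a finite flat scheme over each $X_x$, and an isomorphism between their pull-backs to each $\partial X_x$.*

*Proof.* Both assertions are well known. For (i) see [Gr], I, 8.4. For (ii) (cf. [Pr], Theorem 3.4), note that modulo $\pi^n$ the rings of $X_x$ and $\partial X_x$ become $(R/\pi^n)[[T]]$ and $(R/\pi^n)((T))$. The analogue of (ii) for vector bundles on $X\otimes R/\pi^n$ is therefore the Beauville–Laszlo theorem [Be-La]. Pass to the limit over $n$ and apply Grothendieck's existence theorem ([EGA], III, 5.1.4). The resulting equivalence respects tensor products, so it extends to algebras. ∎

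### 1.3. Recognising Garuti Liftings

Let $X$ be local or global, and let $\eta$ be the generic point of $X_k$. A Galois cover of $X$ is flat, because a normal surface is Cohen–Macaulay and $X$ is regular.

**Lemma 1.3.1.** *Let $Y'$ be a normal scheme, finite and flat over $X$, with an action of $G$ over $X$. Suppose given a $G$-isomorphism over $\eta$ between the fibre $Y'_\eta$ and $\operatorname{Spec}k(Y_k)$. Then:*

*(i) $Y'$ is a $G$-torsor over $\mathcal O_{X,\eta}$, and $Y'\to X$ is a Galois cover with group $G$;*

*(ii) $Y'_k$ is integral, with normalisation $Y_k$.*

*In the local case, $Y'$ is a Garuti lifting of $f_k$.*

*Proof.* Over $\mathcal O_{X,\eta}$ the scheme $Y'$ is finite and flat, and its closed fibre is a $G$-torsor. It is therefore a $G$-torsor. Every irreducible component of $Y'$ surjects onto $X$, so it passes through the single point $Y'_\eta$. Since $Y'$ is normal, it is integral. This proves (i).

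By flatness over $X_k$, the structure sheaf of $Y'_k$ embeds in its generic fibre $k(Y_k)$. This proves (ii). In the local case $Y_k$ has only one closed point, so the remaining conditions on $\nu$ are automatic. ∎

**1.3.2.** A Garuti lifting remains one after a finite extension of the base ring. Indeed, the base change is Cohen–Macaulay, by flatness. It is regular in codimension one, because it is étale over $\eta$ and the extension of $K$ is separable. So it is normal, and Lemma 1.3.1 applies. Its special fibre is unchanged.

## §2. Embedding Problems over a $p$-adic Open Disc

We say that a homomorphism $\Pi'\to\Pi$ of profinite groups has the *lifting property* if it satisfies the conclusion of Theorem D, with $\Pi'$ and $\Pi$ in place of $\overline\Delta'$ and $\overline\Delta$. None of $\varphi,\psi,\Phi$ is required to be surjective.

### 2.1. Fields of Transcendence Degree One

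In this sub-section $E$ has transcendence degree one over $\overline K$, and $v$ is a rank one valuation of $E$. We use the notations of 1.1.2.

**Lemma 2.1.1.** *Let $\ell$ be a prime and $V$ a finite $\mathbb F_\ell[\Gamma]$-module. Every $1$-cocycle $D\to V$ extends to a $1$-cocycle $\Gamma\to V$.*

*Proof.* Coboundaries extend, so it suffices to show that $H^1(\Gamma,V)\to H^1(D,V)$ is surjective.

Choose a finite Galois extension $E'/E$ which trivialises the action on $V$, and put $W=\mathbb F_\ell[\operatorname{Gal}(E'/E)]$. There is an exact sequence
$$0\to V'\to W^r\to V\to0.$$
By 1.1.1 we have $H^2(D,V')=0$, so $H^1(D,W^r)\to H^1(D,V)$ is surjective. We may therefore assume $V=W$.

Since $E$ contains the $\ell$-th roots of unity, $W\simeq\mu_\ell(E'\otimes_E\overline E)$. By Shapiro's lemma and Kummer theory, the restriction map is then
$$E'^{\times}/E'^{\times\ell}\longrightarrow\prod_{w\mid v}E_w'^{\times}/E_w'^{\times\ell}.$$
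By Hensel's lemma, $E_w'^{\times\ell}$ contains $1+\ell^2\mathfrak m_w$, where $\mathfrak m_w$ is the maximal ideal of $w$. Hence $E_w'^{\times\ell}$ is open, and the map is surjective by 1.1.2 (i). ∎

**Proposition 2.1.2.** *The inclusion $D\to\Gamma$ has the lifting property, and so does $\pi_1(\operatorname{Spec}\kappa)\to\pi_1(\operatorname{Spec}\mathcal O_E)$.*

*Proof.* Let $\alpha:G\to H$ be surjective with solvable kernel $N$. Let $\varphi:\Gamma\to H$ and $\psi:D\to G$ satisfy $\alpha\psi=\varphi|_D$.

We argue by induction on $|N|$, the case $N=1$ being trivial. Let $V\subset N$ be a minimal normal subgroup of $G$. As $N$ is solvable, $V$ is an elementary abelian $\ell$-group for some prime $\ell$. The induction hypothesis solves the problem for $G/V\to H$. Replacing $H$ by $G/V$, and $\varphi$ by that solution, we may assume $N=V$.

Let $\Gamma$ act on $V$ through $\varphi$ and conjugation. The obstruction to lifting $\varphi$ to $G$ lies in $H^2(\Gamma,V)$, which is zero by 1.1.1. Choose a lift $\Phi_0:\Gamma\to G$. The two lifts $\psi$ and $\Phi_0|_D$ of $\varphi|_D$ differ by the cocycle
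$$z:D\to V,\qquad z(\sigma)=\psi(\sigma)\Phi_0(\sigma)^{-1}.$$
Extend $z$ to a cocycle $\tilde z$ on $\Gamma$, by Lemma 2.1.1. Then $\Phi(\sigma)=\tilde z(\sigma)\Phi_0(\sigma)$ is a homomorphism which lifts $\varphi$ and restricts to $\psi$.

If $\psi$ is trivial on $I$, then so is $\Phi$. The second assertion therefore follows from 1.1.2 (ii). ∎

### 2.2. The Open Disc

Let $F$ be the fraction field of $\mathcal O$, and let $E$ be the algebraic closure of $\overline K(T)$ in $F$. Put $\mathcal O_E=\mathcal O\cap E$, with residue field $\kappa\subset k((t))$. Proposition 2.1.2 applies to $\mathcal O_E$. We show that passing from $\mathcal O$ to $\mathcal O_E$ loses no covers.

**Lemma 2.2.1.** *Every finite étale $\mathcal O$-algebra is the base change of a finite étale $\mathcal O_E$-algebra.*

*Proof.* The ring $\mathcal O$ is local with infinite residue field. By the primitive element theorem and Nakayama's lemma, the algebra is $\mathcal O[U]/(q)$, with $q$ monic of unit discriminant $\delta$. After enlarging $R$ and multiplying $U$ by a common denominator, we may assume $q\in A[U]$, where $A=R[[T]]$. Then $\delta\in A\setminus\pi A$.

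By Weierstrass division, every element of $A$ is congruent modulo $T\delta^2$ to an element of $R[T]$. So there is a monic $q_0\in R[T][U]$, of the same degree as $q$, with
$$q_0\equiv q\pmod{T\delta^2}.$$

Let $B=A[U]/(q)$, and let $\xi\in B$ be the class of $U$. The ring $B$ is $T$-adically complete. The element $q'(\xi)$ divides its norm $\pm\delta$, so $q_0'(\xi)\in q'(\xi)(1+TB)$ also divides $\delta$. Write
$$\delta=c\,q_0'(\xi),\qquad q_0(\xi)=T\delta^2a,\qquad a,c\in B.$$
Taylor expansion gives a polynomial $r\in B[u]$ such that
$$q_0(\xi+T\delta u)=T\delta\,q_0'(\xi)\,\bigl(ca+u+Tc\,u^2r(u)\bigr).$$
The last factor has a zero $u\in B$, because $u\mapsto-ca-Tc\,u^2r(u)$ is a $T$-adic contraction. Thus $q_0$ has a root $\xi_0\equiv\xi\pmod{TB}$.

By Nakayama's lemma, $\xi_0$ generates the $A$-algebra $B$. The resulting surjection $A[U]/(q_0)\to B$ is an isomorphism, since both sides are free of the same rank. In particular the discriminant of $q_0$ is a unit of $\mathcal O$, hence of $\mathcal O_E$. So $\mathcal O_E[U]/(q_0)$ is the required algebra. ∎

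*Proof of Theorem D.* Consider the commutative diagram
$$\begin{array}{ccc}
\overline\Delta'&\xrightarrow{\ \iota\ }&\overline\Delta\\
\downarrow&&\downarrow\\
\pi_1(\operatorname{Spec}\kappa)&\longrightarrow&\pi_1(\operatorname{Spec}\mathcal O_E).
\end{array}$$
The bottom map has the lifting property, by Proposition 2.1.2. It suffices to show that the vertical maps are isomorphisms.

The right one is surjective because $E$ is algebraically closed in $F$. It is injective by Lemma 2.2.1.

For the left one, note that $\kappa$ is algebraic over $k(t)$, because $E$ is algebraic over $\overline K(T)$. The henselisation of $R[T]$ at $(\pi,T)$ lies in $R[[T]]$ and is algebraic over $R[T]$, so it lies in $\mathcal O_E$. Its reduction modulo $\pi$ is the henselisation of $k[t]$ at $(t)$. Thus $\kappa$ is algebraic over a $t$-adically henselian field, and so is itself henselian. Its completion is $k((t))$, and 1.1.2 (iii) applies. ∎

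### 2.3. The Pro-$p$ Quotients

*Proof of Theorem C.* Let $G\to H$ be a surjection of finite $p$-groups, and let $\varphi:\Delta\to H$ be a homomorphism. The group $\Delta'$ is free by 1.1.3, so $\varphi\iota$ lifts to $G$. By Theorem D, $\varphi$ lifts to $G$ as well. Hence $\Delta$ is free.

Theorem D with $G=\mathbb Z/p\mathbb Z$ and $H=1$ says that $H^1(\Delta,\mathbb F_p)\to H^1(\Delta',\mathbb F_p)$ is surjective. We conclude by the usual Frattini argument (cf. [Ga], Proposition 1.8, and [Sa1], §1).

By duality, the Frattini quotient of $\Delta'$ embeds in that of $\Delta$, with a closed complement $C$. Let $\Lambda$ be a free pro-$p$ group with Frattini quotient $C$, and lift $\Lambda\to C$ to a homomorphism $\Lambda\to\Delta$. The induced map $\Delta'*\Lambda\to\Delta$ is bijective on Frattini quotients, hence surjective. It has a section, since $\Delta$ is free. The section is again bijective on Frattini quotients, hence surjective. So $\Delta'*\Lambda\simeq\Delta$. ∎

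## §3. Garuti Liftings in Towers

We now prove Theorem B. Replacing $R$ by $R'$, we assume that the given lifting $Z'$ is defined over $R$.

### 3.1. The Local Case

Here $X=\operatorname{Spec}R[[T]]$. The group $G$ is solvable, being the Galois group of a finite extension of $k((t))$.

By Lemma 1.3.1, $Q=Z'\times_X\operatorname{Spec}\mathcal O$ is an $H$-torsor with closed fibre $\operatorname{Spec}k(Z_k)$. Fix a geometric point of $\operatorname{Spec}k(Y_k)$, and use its images as base points. The pointed torsors $\operatorname{Spec}k(Y_k)$ and $Q$ correspond to homomorphisms
$$\psi:\overline\Delta'\to G,\qquad\varphi:\overline\Delta\to H,\qquad\text{with }\ \alpha\psi=\varphi\iota.$$

Let $\Phi$ be given by Theorem D, and let $P$ be the corresponding pointed $G$-torsor over $\mathcal O$. The equality $\Phi\iota=\psi$ identifies the closed fibre of $P$ with $\operatorname{Spec}k(Y_k)$. The equality $\alpha\Phi=\varphi$ gives an $\alpha$-equivariant morphism $P\to Q$. On closed fibres this morphism agrees with $g_k$, since both are equivariant and preserve base points.

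These data are of finite presentation, so they descend to $\mathcal O_{R''}$ for some finite extension $R''/R$. Let $Y''$ be the normalisation of $\operatorname{Spec}R''[[T]]$ in the descended torsor. It is finite and flat over $R''[[T]]$, and it restricts to that torsor over $\mathcal O_{R''}$. By Lemma 1.3.1, it is a Garuti lifting of $f_k$.

Since $Y''$ is normal and $Z'$ is finite over $X$, the morphism $P\to Q$ extends to a morphism $Y''\to Z'\times_RR''$. This is the required factorisation. ∎

### 3.2. The Global Case

Let $S$ be the branch locus of $f_k$, and use the notations of 1.2. Write $\mu:Z_k\to Z'_k$ for the normalisation. The group $G$ is now arbitrary. Only its inertia subgroups need to be solvable, and they always are.

*Away from $S$.* Over $X_k\setminus S$ the map $\mu$ is an isomorphism, so $Z'$ is étale over $\mathcal U$. By Proposition 1.2.1 (i), the restriction of $Y_k$ to $X_k\setminus S$ lifts to a $G$-torsor $Y_{\mathcal U}\to\mathcal U$. The map $g_k$ lifts uniquely to an $\alpha$-equivariant morphism $Y_{\mathcal U}\to Z'|_{\mathcal U}$.

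*At a point $x\in S$.* Choose $y\in Y_k$ above $x$, and put $z=g_k(y)$. Their stabilisers satisfy $\alpha(G_y)=H_z$. Since $\mu$ is bijective,
$$Z'\times_XX_x=H\times^{H_z}Z_z,\qquad\text{where }\ Z_z=\operatorname{Spec}\widehat{\mathcal O}_{Z',\mu(z)}.$$
The scheme $Z_z$ is normal, by excellence ([EGA], IV, 7.8.3). Its fibre over $\operatorname{Spec}k((t))$ is the generic point of $\operatorname{Spec}\widehat{\mathcal O}_{Z_k,z}$. By Lemma 1.3.1, $Z_z$ is a local Garuti lifting of $\operatorname{Spec}\widehat{\mathcal O}_{Z_k,z}$.

By 3.1, after a finite extension of $R$, it is dominated by a Garuti lifting $Y_y$ of $\operatorname{Spec}\widehat{\mathcal O}_{Y_k,y}$ with group $G_y$. By 1.3.2 one extension $R''$ serves for all $x\in S$, and we rename it $R$. Inducing from $G_y$ to $G$ gives an $\alpha$-equivariant morphism
$$Y_x=G\times^{G_y}Y_y\longrightarrow Z'\times_XX_x.$$

*Patching.* The pull-backs of $Y_{\mathcal U}$ and $Y_x$ to $\partial X_x$ are étale. Both reduce to $Y_k\times_{X_k}\operatorname{Spec}k((t))$. By Proposition 1.2.1 (i), this identification lifts to a unique isomorphism between them. The isomorphism commutes with $G$ and with the two maps to $Z'$. Indeed, it does so modulo $\pi$, and all the schemes involved are étale over $\partial X_x$.

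Proposition 1.2.1 (ii) now gives a finite flat $X$-scheme $Y''$ with a $G$-action, together with an $\alpha$-equivariant morphism $Y''\to Z'$. Over $X_k\setminus S$ this morphism reduces to $g_k$.

*Verification.* Every closed point of $Y''$ lies on the special fibre. At those outside the fibres over $S$, the scheme $Y''$ is étale over $X$. At those over $S$, its completed local rings are copies of the normal rings of the $Y_y$. So $Y''$ is normal.

By Lemma 1.3.1, $Y''\to X$ is a Galois cover with group $G$, and $Y''_k$ is integral with normalisation $\nu:Y_k\to Y''_k$. By construction, $\nu$ is an isomorphism over $X_k\setminus S$. Over $x\in S$ it is a surjection between two sets of cardinality $[G:G_y]$, hence a bijection. Thus $Y''$ is a Garuti lifting of $f_k$ which dominates $Z'$. ∎

**Remark 3.2.1.** The theorems also hold when $K$ has characteristic $p$ (cf. [Sa], Remark 2.5.6), and two changes suffice.

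First, use the separable closure of $K$ in place of $\overline K$. Purely inseparable extensions do not change absolute Galois groups or fundamental groups, so 1.1.1 still applies and $\overline\Delta$ is unchanged.

Second, for $\ell=p$ in Lemma 2.1.1, use Artin–Schreier theory. With $\wp(a)=a^p-a$, the restriction map becomes
$$E'/\wp(E')\longrightarrow\prod_{w\mid v}E'_w/\wp(E'_w).$$
It is surjective by 1.1.2 (i), because $\wp(E'_w)\supset\mathfrak m_w$ by Hensel's lemma.
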